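\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathrm{PML}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\red}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
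\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}

\title{The boundary of a bent Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bending along a fixed measured lamination $L$ gives an embedding $b_L$ of the Teichm\"uller space of a closed surface into the $\PSL_2\C$-character variety. Baba determined when $b_L$ is proper, and proved that it extends continuously to the maximal laminations in the Thurston boundary.

We show that, whenever $b_L$ is proper, its inverse extends continuously from the Morgan--Shalen closure of the image onto the entire Thurston compactification. The map $b_L$ itself extends to the entire boundary only if it is the inclusion.

For almost every $L$, we determine exactly the boundary points to which $b_L$ extends, and for every $L$ we determine the filling ones. The answer is an inequality on sums of bending angles with threshold $\pi$, together with an irrationality condition for two exceptional kinds of complementary regions.
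\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A totally geodesic plane in $\HH^3$ can be bent along a measured lamination without changing its intrinsic metric. This is how Thurston described the boundaries of convex cores (\cite{Th78, EM}). A slightly bent plane still has an embedded circle at infinity, while stronger bending may bring distant parts of the plane together. Baba \cite{Ba} observed that bending all hyperbolic structures along one lamination gives a map between deformation spaces which shares many features with a bent plane. In this paper, we study that map at infinity.

\subsection{Holonomy varieties}
Let $S$ be a closed oriented surface of genus $g\ge 2$, let $\TT$ be its Teichm\"uller space, and let $\chi$ be its $\PSL_2\C$-character variety. The Morgan--Shalen compactification $\overline\chi=\chi\cup\partial\chi$ adds projective classes of length functions of actions on $\R$-trees (\cite{MS}). It contains the Thurston compactification $\overline\TT=\TT\cup\PML$. Here $[V]\in\PML$ is the class of the intersection function $i(V,\cdot)$, which is the length function of the tree dual to $V$.

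The model for our questions is the holonomy map of the $\CP^1$-structures on a fixed Riemann surface. Dumas \cite{Du} proved that its limits in the direction of a quadratic differential $q$ are obtained by folding the dual tree of $q$, and that there is no folding if the zeros of $q$ are simple. The same paper leaves open whether, in other directions, the limit can depend on the sequence. Folded dual trees arise in a similar way from Higgs bundles (\cite{DDW, OSWW}).

\subsection{Real bending varieties}
For a measured lamination $L\in\ML$, the {\sf bending map} $b_L\colon\TT\to\chi$ sends $\tau$ to the holonomy of $\tau$ bent along $L$. A {\sf $\pi$-leaf} is a closed leaf of weight $\pi$ modulo $2\pi$. We say that $b_L$ {\sf extends to} $[V]\in\PML$ if $b_L(\tau)$ has a limit in $\overline\chi$ as $\tau\to[V]$. A lamination is {\sf maximal} if its complementary regions are ideal triangles, and {\sf filling} if they are ideal polygons.

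\begin{theorem}[{Baba \cite[Theorem A]{Ba}}]\label{BabaA}
The map $b_L$ is a real-analytic symplectic embedding. It is proper exactly when $L$ has no $\pi$-leaf.
\end{theorem}

\begin{theorem}[{Baba \cite[Theorem B]{Ba}}]\label{BabaB}
If $V$ is maximal, then $b_L$ extends to $[V]$ for every $L$, with limit $[V]$.
\end{theorem}

For other $V$, Baba remarks that folding might occur, without deciding whether it does. Our first theorem strengthens the properness in Theorem \ref{BabaA} and applies to all boundary points. Fix a finite generating set of $\pi_1(S)$. For a representation $\rho$, let $D(\rho)$ be the infimum over $x\in\HH^3$ of the largest displacement of $x$ by a generator.

\begin{thm}\label{A}
Suppose that $L$ has no $\pi$-leaf, and let $\overline{\Im b_L}$ be the closure of the image of $b_L$ in $\overline\chi$. Then $b_L^{-1}$ extends to a continuous surjection
$$\Pi_L\colon\overline{\Im b_L}\to\overline\TT.$$
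The fiber over every $[V]\in\PML$ lies in $\partial\chi$ and meets $\PML$ exactly in $[V]$. Moreover, there is $C>0$ such that $D(b_L(\tau))\ge D(\tau)/C-C$ for all $\tau\in\TT$.
\end{thm}

\subsection{The points of continuity}
Next we ask when $b_L$ extends to $[V]$. In the setting of Theorem \ref{A}, this means that the fiber over $[V]$ is a single point. For $w\in\R$, let $\red w\in(-\pi,\pi]$ be its residue modulo $2\pi$. Tildes denote lifts to the universal cover.

Let $P$ be a complementary region of $\tilde V$. Given two non-asymptotic sides of $P$, the leaves of $\tilde L$ crossing both of them form a {\sf band}, if there are any. Its {\sf weight} is its transverse measure. A {\sf chain} consists of two bands together with all bands separating them. We call $P$, and its image in $S$, {\sf admissible} if
\begin{itemize}
\item no band has weight $\pi$ modulo $2\pi$, and
\item the weights $w_1,\dots,w_k$ of every chain satisfy $|\red{w_1}+\dots+\red{w_k}|\le\pi$.
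\end{itemize}

A {\sf crown} is an annular complementary region of $V$ which is bounded by a closed leaf on one side and has spikes on the other. It is {\sf rigid} if it has one spike, or if it lies in a one-holed torus bounded by its closed leaf. In the latter case it has two spikes.

\begin{thm}\label{B}
Let $L\in\ML$ and $[V]\in\PML$ satisfy
\begin{equation}\tag{$*$}
i(L,c)\notin 2\pi\Z\quad\text{for every essential simple closed curve $c$ with } i(V,c)=0.
\end{equation}
Then $b_L$ extends to $[V]$ if and only if every complementary region of $V$ is either
\begin{enumerate}
\item an admissible ideal polygon, or
\item a rigid crown whose closed leaf $c$ satisfies $i(L,c)\notin\pi\Q$.
\end{enumerate}
In this case the limit is $[V]$.
\end{thm}

If $V$ is filling, then $(*)$ is vacuous and the theorem applies to every $L$. In particular it contains Theorem \ref{BabaB}, since a triangle has no bands. On the other hand, almost every $L$ has $i(L,c)\notin2\pi\Z$ for all $c$, and then the theorem applies to every $V$.

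For example, a pentagon with two bands of weights $w_1,w_2\in(0,\pi)$ obstructs the extension exactly when $w_1+w_2>\pi$. For another example, let $c$ cut a surface of genus two into one-holed tori, let $V_1,V_2$ be laminations without closed leaves in these tori, and suppose that $i(L,c)\notin2\pi\Z$. Then $b_L$ does not extend to $[V_1+V_2]$, and it extends to $[V_1+c+V_2]$ exactly when $i(L,c)/\pi$ is irrational.

\begin{cor}\label{C}
\begin{enumerate}
\item The map $b_L$ extends to $[V]$ for every $L$ if and only if $V$ is maximal. Thus the hypothesis of Theorem \ref{BabaB} is sharp.
\item The map $b_L$ extends to every point of $\PML$ if and only if $L$ consists of closed leaves with weights in $2\pi\Z$.
\item For almost every $L$, the map $b_L$ extends to no weighted multiloop. In particular, it fails to extend on a dense set.
\end{enumerate}
\end{cor}

Without $(*)$, we still obtain a necessary and sufficient algebraic condition whenever every component of $L$ crosses $V$ (Theorem \ref{Criterion}). We do not classify the remaining pairs; see Question \ref{Que}.

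\subsection{Outline of the paper}
In \S\ref{sPre} and \S\ref{sFold}, we pass to a limit map between $\R$-trees, as Dumas does in \cite{Du}, and locate its folds. In \S\ref{sInverse}, we prove Theorem \ref{A}. In \S\ref{sCriterion}, we show that folds correspond to collisions in a finite-dimensional family of configurations of points of $\CP^1$. We decide when collisions occur for polygons in \S\ref{sPolygon}, and for the other regions in \S\ref{sCycle}. In \S\ref{sEnd}, we deduce Theorem \ref{B} and Corollary \ref{C}.

\section{Preliminaries}\label{sPre}

We write $\Gamma=\pi_1(S)$, and $\I$ for the imaginary unit. A {\sf loop} is an essential simple closed curve.

\subsection{Measured laminations}(See \cite{CEG, FLP}.)
Each component of a measured lamination is either a closed leaf or {\sf irrational}. An irrational component has no atoms, and each of its half-leaves is dense in it. Hence, if a leaf of $\tilde L$ and a leaf of $\tilde V$ share an endpoint, then they project into a common component of the supports $|L|$ and $|V|$. Let $L_0$ be the union of the irrational components of $L$.

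\begin{lemma}\label{Small}
For every finite set $\FF$ of loops and every $\ep>0$, there is a mapping class $\varphi$, fixing each closed leaf of $L$, such that $i(L_0,\varphi\delta)<\ep$ for all $\delta\in\FF$.
\end{lemma}

\begin{proof}
The subsurfaces filled by the components of $L_0$ have disjoint interiors, which miss the closed leaves. So it suffices to treat one component $L_1$, by a homeomorphism supported in its subsurface $S_1$. A short transversal $J$ cuts $L_1$ into boundedly many families of parallel arcs. Thus $L_1$ is carried by a one-vertex graph in $S_1$ with boundedly many edges and total weight $L_1(J)$. There are finitely many such graphs up to homeomorphisms supported in $S_1$. Hence some $\varphi$ satisfies $i(L_1,\varphi\delta)\le C\,L_1(J)$ for $\delta\in\FF$, with $C$ independent of $J$.
\end{proof}

\subsection{Bending}(See \cite{EM}.)
Bending $\tau$ along $L$ gives a $1$-Lipschitz $b_L(\tau)$-equivariant map $f_\tau\colon\tilde\tau\to\HH^3$, which is isometric on the leaves and complementary regions of $\tilde L$. Along a compact segment, it is a limit of bendings along finitely many leaves. Let $L^\circ$ be the measure obtained from $L$ by replacing the weight $w$ of each closed leaf by $|\red w|$. We use the following form of a standard estimate (compare \cite{CEG}).

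\begin{lemma}\label{Bend}
If an open geodesic segment $(x,x')$ in $\tilde\tau$ has $L^\circ$-measure at most $\theta<\pi$, then
$\dist(f_\tau x,f_\tau x')\ge\dist(x,x')-\theta\tan(\theta/2)$.
\end{lemma}

\begin{proof}
By approximation, we may assume that the image is a broken geodesic whose exterior angles have sum at most $\theta$. Let $h$ be the Busemann function centered at the backward ideal endpoint of the first piece, and let $\phi$ be the angle between the velocity and $\nabla h$. Then $\phi$ starts at $0$, satisfies $\phi'=-\sin\phi$ on each piece, and jumps by at most $\theta$ in total. So $\phi\le\theta$ and $\int\sin\phi\le\theta$. The length exceeds the increase of $h$ by $\int(1-\cos\phi)=\int\sin\phi\tan(\phi/2)\le\theta\tan(\theta/2)$.
\end{proof}

\subsection{Rescaled limits}\label{sCone}(See \cite{Be, Pau} and \cite[Chapter 10]{Ka}.)
We say that $\tau_n\to V$ {\sf at scale} $s_n\to\infty$ if $\operatorname{length}_{\tau_n}(\gamma)/s_n\to i(V,\gamma)$ for all $\gamma\in\Gamma$. We allow $V=0$. After passing to a subsequence, the translation lengths of $b_L(\tau_n)$ divided by $s_n$ converge to a function $\ell\le i(V,\cdot)$ on $\Gamma$. We call $\ell$ a {\sf limit function over} $V$. If $\ell\ne0$, then $b_L(\tau_n)\to[\ell]\in\partial\chi$. So $b_L$ extends to $[V]$ if $i(V,\cdot)$ is the only limit function over $V\neq0$.

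Fix such a sequence and a nonprincipal ultrafilter $\omega$. The Liouville currents of $\tau_n$, divided by $s_n$, converge to $V$ (\cite{Bo88}). Hence the logarithms of the cross-ratios of fixed points of $\partial\Gamma$ are $O(s_n)$, and so are the distances in $\tilde\tau_n$ between the centers of fixed ideal triangles. We take such a center as a base point and rescale by $1/s_n$. The maps $f_n=f_{\tau_n}$ then have an $\omega$-limit
$$f\colon\XX\to\YY.$$
It is an equivariant $1$-Lipschitz map between $\R$-trees, whose length functions are $i(V,\cdot)$ and $\ell$. As the $\tau_n$ are discrete and faithful, the stabilizers of nondegenerate arcs in $\XX$ are cyclic or trivial.

Each geodesic $g=ab$, with $a,b\in\partial\Gamma$, has a limit line $\hat g=\widehat{ab}$ in $\XX$. Call a point of $\partial\Gamma$ {\sf regular} if it is not an endpoint of a lift of a closed leaf of $V$. For distinct regular points,
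\begin{equation}\label{eDist}
\dist(\widehat{ab},\widehat{a'b'})=\text{the $V$-measure of the leaves separating $\{a,b\}$ from $\{a',b'\}$.}
\end{equation}
Indeed, the geodesics separating two disjoint geodesics at distance $t$ form a box of Liouville measure $\log\cosh^2(t/2)=t+O(1)$. By regularity, the boundary of this box is $V$-null.

\section{Folding along an axis}\label{sFold}

In this section, we show that a fold requires bending by at least $\pi$ at a single point of $\XX$. Let $\gamma\in\Gamma$ satisfy $i(V,\gamma)>0$, and let $A=pq$ be its axis. Then $p$ and $q$ are regular, and $\hat A$ is the axis of $\gamma$ in $\XX$. For $y\in\hat A$, set
$$\Lambda_y=\{\text{leaves $g$ of $\tilde L$ crossing $A$ such that }\hat g\cap\hat A=\{y\}\}.$$
The translates of $\Lambda_y$ by the powers of $\gamma$ are disjoint. Hence $L_0(\Lambda_y)\le i(L_0,\gamma)$.

\begin{lemma}\label{Local}
We have $\ell(\gamma)=i(V,\gamma)$ if and only if $f|\hat A$ is isometric near every point. If $L^\circ(\Lambda_y)<\pi$, then $f|\hat A$ is isometric near $y$.
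\end{lemma}

\begin{proof}
A locally isometric line in a tree is a geodesic, so in that case $f(\hat A)$ is an axis of $\gamma$ and the lengths agree. If $f$ shortens a segment of $\hat A$, then it shortens some $[y,\gamma^ky]$, and $\ell(\gamma)<i(V,\gamma)$.

For the second claim, we may assume that $A$ crosses $\tilde L$. For a leaf $g$ crossing $A$, let $m(g)\in\hat A$ be the limit of the crossing points. It is the midpoint of the segment $\hat g\cap\hat A$, by the symmetry about the crossing point. If $m(g)=y$ and this segment is nondegenerate, we are done, since $f$ is isometric on $\hat g$.

Otherwise $m^{-1}(y)=\Lambda_y$. The map $m$ is monotone and commutes with $\gamma$. So there are leaves $g_\pm$ with $m(g_-)<y<m(g_+)$ such that the leaves strictly between them have $L^\circ$-measure less than $\pi$. By Lemma \ref{Bend}, $f$ is isometric on $[m(g_-),m(g_+)]$.
\end{proof}

Let $g=ab$ be a leaf of $\tilde L$ which crosses $A$ and has regular endpoints. Suppose that a leaf of $\tilde V$ crosses both $g$ and $A$. Then so do the nearby leaves, and they separate $\{a,p\}$ from $\{b,q\}$, say. By \eqref{eDist}, $\hat g\cap\hat A$ is nondegenerate. Thus, for such $g$,
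\begin{equation}\label{eCross}
g\in\Lambda_y\ \Longrightarrow\ \text{no leaf of $\tilde V$ crosses both $g$ and $A$.}
\end{equation}

\begin{lemma}\label{Same}
If $|L|=|V|$ is filling, then $b_L$ extends to $[V]$, with limit $[V]$.
\end{lemma}

\begin{proof}
If $\Lambda_y$ were uncountable, it would contain three leaves without common endpoints. The leaves near the middle one have positive $V$-measure and separate the other two. By \eqref{eDist} these two have disjoint limit lines, although both lines contain $y$. So $\Lambda_y$ is countable, hence $L$-null, and Lemma \ref{Local} applies.
\end{proof}

\begin{lemma}\label{Only}
For all $L$ and $[V]$, there is a sequence $\tau_n\to[V]$ with $b_L(\tau_n)\to[V]$. In particular, if $b_L$ extends to $[V]$, then the limit is $[V]$.
\end{lemma}

\begin{proof}
Maximal laminations are dense in $\PML$. Apply Theorem \ref{BabaB} to a sequence of them converging to $[V]$, and take a diagonal sequence.
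\end{proof}

Theorem \ref{BabaB} also follows from Lemma \ref{Same} and the sufficiency in Theorem \ref{Criterion}, whose proofs do not use Lemma \ref{Only}.

\section{Extension of the inverse of the bending map}\label{sInverse}

In this section, we prove Theorem \ref{A}. The main point is that a folded tree still determines the lamination.

\begin{proposition}\label{Determine}
Suppose that $L$ has no $\pi$-leaf. If $\ell$ is a limit function over both $V$ and $V'$, then $V=V'$. In particular, limit functions over $V\ne0$ are nonzero.
\end{proposition}

\begin{proof}
Choose $\ep\in(0,\pi)$ such that $|\red w|+\ep<\pi$ for the weight $w$ of every closed leaf of $L$. Bending preserves the length of such a leaf $m$, so $i(V,m)=\ell(m)=i(V',m)$. Let $M_0$ be the union of the closed leaves with $\ell(m)=0$, and $M_1$ the union of the others.

We first show that $V$ and $V'$ differ only in their weights on $M_0$. Take a finite set $\FF$ of loops in $S\setminus M_0$ whose intersection numbers determine every measured lamination not crossing $M_0$, up to these weights (\cite{FLP}). This property persists under mapping classes fixing each component of $M_0$. By Lemma \ref{Small}, we may thus assume that $i(L_0,\delta)<\ep$ for all $\delta\in\FF$.

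Now apply to $\FF$ a high power of the Dehn twist along $M_1$. This does not change $i(L_0,\delta)$. In a fixed metric, the axis $A$ of $\delta\in\FF$ now meets $\tilde M_1$ only at very small angles. It therefore follows each leaf $g$ of $\tilde M_1$ that it crosses for a long distance. Since every component of $M_1$ crosses $V$, some leaf of $\tilde V$ crosses both $g$ and $A$. By \eqref{eCross}, each $\Lambda_y$ consists of leaves of $\tilde L_0$, and so has measure less than $\pi$. Lemma \ref{Local} gives $\ell(\delta)=i(V,\delta)$; this is trivial if $i(V,\delta)=0$. For a high enough power the same holds for $V'$, which proves the claim.

Suppose now that a component $m$ of $M_0$ has larger weight in $V$ than in $V'$. By Lemma \ref{Small}, there is a loop $\delta$ which crosses $m$ but no other closed leaf of $L$, with $i(L_0,\delta)<\ep$. Let $A=pq$ be its axis. We work with the sequence converging to $V$, and show that $\Lambda_y$ contains at most one lift of $m$.

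Let $g\in\Lambda_y$ be such a lift, and let $\beta$ generate its stabilizer. As $i(V,m)=0$, the element $\beta$ fixes $\hat g$ pointwise. In $\tilde\tau_n$, the half-turn about $g\cap A$ exchanges the geodesics $(p,\beta p)$ and $(q,\beta^{-1}q)$. So their limit lines are equidistant from $y$. They are disjoint by \eqref{eDist}, because $g$ is an atom of $\tilde V$. Hence neither contains $y$. The rays from $y$ to $p$ and to $\beta p$ therefore share an initial segment, and $\beta$ fixes it. Two such lifts would give a noncyclic arc stabilizer, which is impossible.

Thus $L^\circ(\Lambda_y)<\pi$ for all $y$. We obtain the contradiction
$$i(V,\delta)=\ell(\delta)\le i(V',\delta)<i(V,\delta).$$
The last assertion follows since $0$ is a limit function over $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $G$ be the closure of the graph of $b_L$ in the compact metrizable space $\overline\TT\times\overline\chi$. By Proposition \ref{Determine}, the points added to the graph have the form $([V],[\ell])$, with $\ell\neq0$ a limit function over $V$. Multiplying the scale by a constant rescales $V$ and $\ell$ by the same factor. So the same proposition shows that $[\ell]$ determines $[V]$.

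Since $b_L$ is injective, the projection $G\to\overline{\Im b_L}$ is a continuous bijection, and hence a homeomorphism. Its inverse, followed by the projection onto $\overline\TT$, is $\Pi_L$. By Lemma \ref{Only}, $\Pi_L$ is the identity on $\PML$, which gives the assertion on fibers.

If the inequality failed for every $C$, there would be $\tau_n\to V\neq0$ at a scale $s_n$ with $D(b_L(\tau_n))/D(\tau_n)\to0$. As $D(\tau_n)=O(s_n)$, the limit function would vanish, contradicting Proposition \ref{Determine}.
\end{proof}

\section{Characterization of folding by collisions}\label{sCriterion}

In this section, we reduce the extension problem to a finite-dimensional one. Throughout \S\S\ref{sCriterion}--\ref{sCycle}, we assume that \emph{$L\ne0$ and every component of $L$ crosses $V$.}

\subsection{The horocyclic foliation}
Complete $|L|$ to a maximal geodesic lamination $\mu$ by adding finitely many leaves, asymptotic to leaves of $L$ at both ends. Then $V$ is {\sf totally transverse} to $\mu$: every half-leaf of either lamination crosses the other infinitely often. We use the following results.
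\begin{itemize}
\item The shear cocycle $\tau\mapsto\sigma_\tau$ is a homeomorphism from $\TT$ onto an open convex cone in the space $\mathcal H(\mu)$ of real transverse cocycles (Bonahon \cite{Bo96}).
\item The horocyclic foliation $\tau\mapsto F_\mu(\tau)$ is a homeomorphism from $\TT$ onto the set of measured foliations whose laminations are totally transverse to $\mu$. Scaling $\sigma_\tau$ scales $F_\mu(\tau)$ (Thurston \cite[\S9]{Th86}).
\item If $\tau_n$ diverges and $[F_\mu(\tau_n)]$ converges to the class of such a foliation, then $\tau_n$ converges to the same class (Papadopoulos \cite{Pa}; see also \cite{PT}).
\end{itemize}

Take $\tau_0$ with $F_\mu(\tau_0)=V$, and collapse the unfoliated center of each triangle. We obtain a measured foliation $F$ representing $V$ and transverse to $\mu$. It has one three-pronged singular point in each of the $4g-4$ triangles. Let $E$ be the finite set of its saddle connections. Then $\sigma_{\tau_0}(e)=0$ for $e\in E$. Set
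$$\Sh=\{(\sigma(e))_{e\in E}\mid\sigma\in\mathcal H(\mu)\}\subset\R^E,\qquad w=(L(e))_{e\in E}\in\Sh.$$

We recall the correspondence between $F$ and $V$ (\cite{Le}). A complementary region $P$ of $\tilde V$ corresponds to a singular leaf $K$ of $\tilde F$. This is a trivalent tree whose edges are saddle connections and infinite rays. The sides of $P$ correspond to the components of $\tilde S\setminus K$, and the spikes of $P$ to the rays. We may therefore speak of the three sides around a vertex of $K$, and the four sides around a finite edge. For a side $d$, let $I_d\subset\partial\Gamma$ be the open arc behind $d$.

A leaf of $\tilde\mu$ meets $K$ at most once, and it shares no endpoint with a leaf of $\tilde V$. So each of its endpoints is regular and lies in some $I_d$. The triangle of $\tilde\mu$ at a vertex of $K$ has its ideal vertices behind the three sides around that vertex. The leaves crossing a finite edge $e$ are those crossing the two sides that border $e$. Thus the bands of $P$ are the edges with $w_e>0$, and the chains are obtained from paths in $K$ by omitting the edges of weight zero.

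\subsection{Configurations}
We use the usual cross-ratio coordinates (see \cite{FG}). Let $\zeta\in\C^E$, and put $Z_e=\exp\zeta_e$. There is a map
$$z=z_\zeta\colon\{\text{sides of }P\}\to\CP^1,$$
unique up to $\PSL_2\C$, with the following properties. The three sides around a vertex have distinct images. The four sides around a finite edge $e$, in cyclic order starting at an end of $e$, are sent to $-1,0,Z_e,\infty$ up to $\PSL_2\C$. This map is equivariant under a representation $\rho_\zeta$ of the stabilizer of $P$.

We say that $P$ {\sf has a collision} if $z_{x+\I w}$ is not injective for some $x\in\Sh$. This notion does not depend on the sign conventions for shearing and bending, and we choose them to agree with the cross-ratios above.

\begin{theorem}\label{Criterion}
The map $b_L$ extends to $[V]$ if and only if no complementary region of $\tilde V$ has a collision.
\end{theorem}

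We first describe $\Sh$. The relations below are those among $\hat{\mathrm h}$omologous saddle connections in \cite{MZ}; compare also the residue conditions in \cite{CF}.

\begin{lemma}\label{Relations}
Let $C\subset S$ be a union of saddle connections of $F$. A real vector $x$ indexed by the edges of $C$ extends to an element of $\Sh$ if and only if
$$\sum_{e\subset\partial U}\pm x_e=0$$
for each component $U$ of $S\setminus C$ which contains no singular point and on which $F$ is orientable. Edges are counted with multiplicity, and the sign compares the orientation of $F|U$ with that of $\partial U$. Thus it changes at each prong entering $U$.
\end{lemma}

\begin{proof}
Let $\hat S\to S$ be the orientation double cover of $F$, branched at the singular points, with involution $\iota$. The preimage of an arc transverse to $\mu$ between singular points, oriented by the transverse orientation of the preimage of $\mu$, is an $\iota$-odd cycle. Taking half of the periods on these cycles identifies the odd part of $H^1(\hat S;\R)$ with $\mathcal H(\mu)$ (\cite{Bo96}).

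So the linear relations among the coordinates $x_e$ on $\Sh$ are the homological relations among the cycles $\hat e$. For $e\subset C$, these are the boundaries of the odd $2$-chains made of components of the preimage of $S\setminus C$. An odd chain vanishes over $U$ unless the preimage of $U$ is disconnected. This happens exactly for the components $U$ in the statement.
\end{proof}

Now let $\tau_n\to V$ at scale $s_n$, with $f\colon\XX\to\YY$ as in \S\ref{sCone}. All asymptotics are taken along $\omega$. A sequence is {\sf exponentially small} if it is $O(e^{-cs_n})$ for some $c>0$. Put $x_n=(\sigma_{\tau_n}(e))_e\in\Sh$. Given $P$, let $z_n=z_{x_n+\I w}$, normalized at a fixed vertex of $K$. We give $\CP^1$ the chordal metric.

\begin{lemma}\label{Approx}
We have $|x_n|=o(s_n)$. All triples of regular points behind three distinct sides of $P$ have the same center $y_P\in\XX$. The rays from $y_P$ to the regular points of $I_d$ have a common germ, and these germs are distinct for distinct $d$. The map $f$ is isometric on each germ. It identifies the germs of $d$ and $d'$ if and only if $\dist(z_n(d),z_n(d'))$ is exponentially small.
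\end{lemma}

\begin{proof}
Consider four regular points behind sides of $P$. A leaf of $\tilde V$ can separate them into two pairs only if one pair lies behind a single side. Conversely, the leaves near $d$ have positive measure, and they separate two given points of $I_d$ from given points behind other sides. By \eqref{eDist}, this proves the assertions on $y_P$ and the germs.

In particular, the centers of the triangles of $\tilde\mu$ at the vertices of $K$ converge to $y_P$. Each germ is represented by a ray in one of these triangles, so $f$ is isometric on it.

Let $e$ be a finite edge of $K$, joining the triangles $T=(p,a,b)$ and $T'=(a',p',b')$. Here $a,a'$ lie behind one side bordering $e$, and $b,b'$ behind the other. Normalize $\tilde\tau_n$ so that $(p,a,b)=(-1,0,\infty)$, and let $f_n$ be the identity on $T$. By the first paragraph, $a'$ and $1/b'$ are exponentially small, and $\log p'=o(s_n)$.

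The strip between $T$ and $T'$ is foliated by leaves of $\tilde\mu$ and by asymptotic geodesics filling the wedges between them. All of these geodesics join $[0,a']$ to $[b',\infty]$. So their orthogonal trajectory from the point $\I$ reaches $T'$ at a point exponentially close to $\I$. The shear is the signed distance from this point to the foot of the perpendicular from $p'$. Hence $x_{n,e}-\log p'$ is exponentially small, and $x_{n,e}=o(s_n)$.

On $T'$, the map $f_n$ is a limit of products of rotations with total angle $w_e$, about axes whose endpoints are exponentially close to $0$ and $\infty$. Its matrix is therefore exponentially close to that of $u\mapsto e^{\I w_e}u$. Consequently, the vertices of $f_n(T')$ are exponentially close to $0$, $\exp(x_{n,e}+\I w_e)$ and $\infty$.

Compare the two M\"obius transformations which pass from the normalization at $T$ to that at $T'$, one for $f_n$ and one for $z_n$. They have norms $e^{o(s_n)}$ and an exponentially small difference. The same then holds for their products along any fixed path in $K$. So, in the normalization at the fixed vertex, $f_n(a)$ is exponentially close to $z_n(d)$ whenever $a\in I_d$ is a vertex of a triangle along $K$. Finally, two sequences of rays from the base point of $\HH^3$ have the same germ in $\YY$ exactly when their endpoints are exponentially close.
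\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
\emph{Sufficiency.} Suppose that there is no collision. Fix distinct sides $d,d'$ of a region $P$. For $R\geq1$, consider the minimum of $\dist(z_{x+\I w}(d),z_{x+\I w}(d'))$ over the $x\in\Sh$ with $|x_e|\le\log R$ for all $e$. It is positive. It is a semi-algebraic function of $R$, since $\Sh$ is defined by integral equations and the positions are rational in the $Z_e$. So it is at least $R^{-N}$ for some $N$ and all large $R$ (\cite[\S2.6]{BCR}). As $|x_n|=o(s_n)$, Lemma \ref{Approx} shows that $f$ does not identify the germs of $d$ and $d'$.

Let $A=pq$ and $y\in\hat A$ be as in \S\ref{sFold}. If $\Lambda_y$ is empty, then $f|\hat A$ is isometric near $y$ by Lemma \ref{Local}. Otherwise take $g\in\Lambda_y$. By \eqref{eCross}, each leaf of $\tilde V$ crossing $A$ separates $g$ either from $p$ or from $q$. Both kinds occur, and each kind meets $A$ in a closed set. The last leaf $d$ of the first kind and the first leaf $d'$ of the second kind are sides of one region $P$.

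We have $p\in I_d$ and $q\in I_{d'}$, and an endpoint of $g$ lies behind a third side. Hence $y=y_P$, and $\hat A$ leaves $y$ along the germs of $d$ and $d'$. Again $f|\hat A$ is isometric near $y$. By Lemma \ref{Local}, every limit function over $V$ equals $i(V,\cdot)$.

\emph{Necessity.} Suppose that $z_{x+\I w}(d)=z_{x+\I w}(d')$ with $d\ne d'$, where $x$ comes from $\sigma\in\mathcal H(\mu)$. For large $n$, there is $\tau_n$ with shear cocycle $n\sigma_{\tau_0}+\sigma$. Then $F_\mu(\tau_n)/n\to V$, so $\tau_n\to[V]$. Moreover $x_n=x$ for all $n$. Pass to a subsequence with limit function $\ell$, and choose $\gamma\in\Gamma$ with fixed points in $I_d$ and $I_{d'}$. Lemmas \ref{Approx} and \ref{Local} give $\ell(\gamma)<i(V,\gamma)$.

On the other hand, some loop $\delta$ has $\ell(\delta)=i(V,\delta)>0$. If $L$ has a closed leaf, take that leaf. Otherwise apply Lemmas \ref{Small} and \ref{Local} to a filling set of loops. Thus $b_L(\tau_n)\to[\ell]\neq[V]$, and Lemma \ref{Only} shows that $b_L$ does not extend to $[V]$.
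\end{proof}

\subsection{Two formulas}
Let $e_1,e_2,\dots$ be a path in $K$, and write $Z_j=Z_{e_j}$, and similarly $x_j$, $w_j$, $\zeta_j$. Let $u_j$ be the coordinate on $\CP^1$ in which the four sides around $e_j$, starting at its initial end, lie at $-1,0,Z_j,\infty$. Define the {\sf turn} $\ep_j$ to be $1$ if $e_{j+1}$ borders the side at $\infty$, and $-1$ otherwise. Then
\begin{equation}\label{eRec}
u_j=Z_j\,h_j(u_{j+1}),\qquad h_j(u)=\begin{cases}1+u&(\ep_j=1),\\ u/(1+u)&(\ep_j=-1).\end{cases}
\end{equation}

Next, let $C$ be an embedded path or cycle of saddle connections, with a lift $\tilde C\subset K$. Walking along the boundary of a thin neighborhood of $\tilde C$, we meet sides $d_m$ in turn. We pass from $d_m$ to $d_{m+1}$ across a prong that is not in $\tilde C$. Put $z_m=z(d_m)$, and let $y_m$ be the position of the third side at the vertex where this prong starts. Let $\zeta(d_m)$ be the sum of $\zeta_e$ over the edges of $\tilde C$ bordering $d_m$. The product of the corresponding cross-ratios telescopes, as one sees by sending $z_m$ to infinity. This gives
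\begin{equation}\label{eRes}
\exp(\pm\zeta(d_m))=\beta_{m-1}\beta_m\,\frac{z_m-z_{m-1}}{z_{m+1}-z_m},\qquad\beta_m=\frac{y_m-z_{m+1}}{y_m-z_m},
\end{equation}
where the sign depends only on the direction of the walk.

In a relation of Lemma \ref{Relations} for $C$, a boundary circle with prongs contributes the {\sf alternating sum} $\pm\sum_m(-1)^mx(d_m)$, taken over a period of even length. The factors $\beta_m$ cancel in such a sum whenever they are periodic.

\section{Collisions in polygons}\label{sPolygon}

In this section, we prove the following.

\begin{theorem}\label{Polygon}
An admissible region has no collision. An ideal polygon which is not admissible has a collision.
\end{theorem}

For a path $e_1,\dots,e_k$ in $K$, put $\Sigma_{j,m}=\red{w_j}+\dots+\red{w_m}$.

\begin{proof}[Proof of the first assertion]
Two sides around a common vertex have distinct positions. Any other pair $d,d'$ lies at the two ends of a path $e_1,\dots,e_k$. Evaluate the coordinates $u_j$ at $z(d')$. Then $u_k=Z_k$, and we must show that $u_1\ne-1$.

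We claim that $u_j\in\C\setminus(-\infty,0]$, and that its principal argument $\theta_j$ lies in the convex hull of $\Sigma_{j,j},\dots,\Sigma_{j,k}$. This is clear for $j=k$. Suppose that it holds for $j+1$. For either form of $h_j$, the argument of $h_j(u_{j+1})$ is $t\theta_{j+1}$ for some $0<t<1$. By \eqref{eRec}, an argument of $u_j$ is
$$(1-t)\red{w_j}+t\,(\red{w_j}+\theta_{j+1}).$$
This number lies in the required convex hull. By admissibility, $|\red{w_j}|<\pi$ and $|\red{w_j}+\theta_{j+1}|\le\pi$, so it also lies in $(-\pi,\pi)$.
\end{proof}

For the converse, we place the collision at infinity and construct the rest of the configuration from Euclidean triangles, as in Rivin's description of ideal polyhedra (\cite{Ri}).

\begin{proof}[Proof of the second assertion]
If $\red{w_e}=\pi$ for some edge $e$, then $x=0$ gives $Z_e=-1$, which is a collision. Otherwise take a shortest path $e_1,\dots,e_k$ with $|\Sigma_{1,k}|>\pi$. Then $k\ge2$. By the symmetry of complex conjugation, we may assume that $\Sigma_{1,k}=\pi+\delta$ with $\delta>0$. Minimality gives $\delta<\pi$.

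Choose positive $\psi_1,\dots,\psi_{k-1}$ with sum $\delta$. For $1\le j\le k-1$, set
$$\phi_j=(\pi-\Sigma_{1,j})+\sum_{i<j}\psi_i,\qquad\phi'_j=(\pi-\Sigma_{j+1,k})+\sum_{i>j}\psi_i.$$
These numbers are positive, by minimality and since $\red{w_1},\red{w_k}<\pi$. With $\phi'_0=\phi_k=0$, we have
$$\phi_j+\psi_j+\phi'_j=\pi\quad(1\le j<k),\qquad\phi'_{j-1}+\phi_j=\pi-\red{w_j}\quad(1\le j\le k).$$

Lay out the strip of triangles $T_0,\dots,T_k$ dual to the path as follows. For $1\le j<k$, the triangle $T_j\subset\C$ is Euclidean. Its angles $\phi_j$ and $\phi'_j$ are opposite to the edges dual to $e_j$ and $e_{j+1}$, and its angle $\psi_j$ is opposite to its outer edge $r_j$. Consecutive triangles lie on opposite sides of their common edge. The free vertices of $T_0$ and $T_k$ are both at $\infty$.

For one of the two orientations of the layout, the argument of each cross-ratio is $\pi$ minus the sum of the two opposite angles, that is, $\red{w_j}$. So the cross-ratios are $\exp(x_j+\I w_j)$ with $x_j$ real, and the two end sides collide. It remains to choose the $\psi_j$ so that $(x_j)$ extends to an element of $\Sh$.

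Since $P$ is a polygon, the path embeds in $S$, with connected complement. By Lemma \ref{Relations} there is at most one relation. If there is one, then the path contains all singular points, so $k-1=4g-6\geq2$. The relation is the alternating sum over the $k+3$ vertices of the strip. By \eqref{eRes}, this is twice an alternating sum of the logarithms of the lengths of the outer edges. The four edges ending at $\infty$ cancel in pairs, as one sees by letting the two end vertices tend to $\infty$. So the relation reads
\begin{equation}\label{eLengths}
\sum_{j=1}^{k-1}\pm\log|r_j|=0,
\end{equation}
with equally many signs of each kind. By the law of sines,
$$\frac{|r_{i+1}|}{|r_i|}=\frac{\sin\psi_{i+1}}{\sin\psi_i}\cdot\frac{\sin\phi'_i}{\sin\phi_{i+1}}.$$

Let one $\psi_j$ tend to $0$ while the others have positive limits. No angle tends to $\pi$. The only other angles which can tend to $0$ are $\phi_2$ if $j=1$, and $\phi'_{k-2}$ if $j=k-1$. Either of these only makes $r_j$ relatively shorter. Thus $|r_j|/|r_i|\to0$ for all $i\neq j$, while the other $|r_i|$ stay comparable. The left side of \eqref{eLengths} therefore tends to $-\infty$ or $+\infty$, according to the sign of $r_j$. Both signs occur, and the simplex of parameters is connected. So \eqref{eLengths} has a solution.
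\end{proof}

\section{Collisions in regions containing loops}\label{sCycle}

In this section, we treat the other complementary regions.

\begin{theorem}\label{Cycle}
Assume $(*)$, and let $P$ cover a complementary region $W$ of $V$ which is not a polygon. Then $P$ has no collision if and only if $W$ is a rigid crown whose closed leaf $c$ satisfies $i(L,c)\notin\pi\Q$.
\end{theorem}

The finite edges of $K$ project to a graph homotopy equivalent to $W$. Choose an embedded cycle $C$ in this graph, with edges $e_1,\dots,e_r$. Let $\gamma$ generate the stabilizer of a lift $\tilde C\subset K$. Then $C$ is a loop with $i(V,C)=0$, and $\tilde C$ meets each leaf of $\tilde L$ at most once. So
$$\alpha:=w_1+\dots+w_r=i(L,C)\notin2\pi\Z.$$
A side is fixed by a nontrivial power of $\gamma$ only if it borders all of $\tilde C$. Hence $z_\zeta$ fails to be injective if $\rho_\zeta(\gamma)$ has finite order, or if it fixes the position of any other side.

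\subsection{Cycles turning both ways}

\begin{lemma}\label{Both}
If the turns $\ep_1,\dots,\ep_r$ of $C$ are not all equal, then $P$ has a collision.
\end{lemma}

\begin{proof}
Suppose that there is no collision. Let $\Sh_C\subset\R^r$ be the projection of $\Sh$. It is defined by combinations of the alternating sums on the two sides of $C$. The vector $v_j=\ep_j-\ep_{j-1}$, with indices modulo $r$, satisfies $v(d)=0$ for every side $d$ along $\tilde C$. So $v\in\Sh_C$.

By \eqref{eRec}, $\rho_\zeta(\gamma)$ is the composition of the maps $Z_jh_j$. Lift it to $\mathrm{SL}_2\C$ using $\exp(\zeta_j/2)$. Its trace $\tr(\zeta)$ is an entire function which is real on $\R^r$. For $\zeta=v\log\kappa+\xi w$ with $\kappa>0$, the composition is conjugate to that of the maps
$$u\mapsto e^{\xi w_j}(u+\kappa)\quad(\ep_j=1),\qquad u\mapsto e^{\xi w_j}\frac{u}{1+\kappa u}\quad(\ep_j=-1).$$
So the trace is a polynomial in $\kappa$ with constant term $2\cosh(\xi\alpha/2)$. For $\xi=t+\I$, the imaginary part of this term is $2\sinh(t\alpha/2)\sin(\alpha/2)$. It has a simple zero at $t=0$. By the implicit function theorem, there is a real function $t(\kappa)$, defined for small $\kappa$, along which the trace is real and tends to $2\cos(\alpha/2)\in(-2,2)$.

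The corresponding points $v\log\kappa+t(\kappa)w$ lie on a connected real-analytic hypersurface $H\subset\Sh_C$, on which $\tr(x+\I w)\in(-2,2)$ and the differential of $\Im\tr(x+\I w)$ does not vanish. If the trace were not constant on $H$, then $\rho_{x+\I w}(\gamma)$ would have finite order at some point. So it equals $2\cos(\alpha/2)$ on $H$, and $\alpha/\pi$ is irrational.

Fix $\zeta_*\in H+\I w$. Near $\zeta_*$, the level set $N=\{\tr=2\cos(\alpha/2)\}$ is a complex hypersurface of $\Sh_C\otimes\C$. It contains $H+\I w$ as a totally real submanifold of maximal dimension. On this submanifold, $\tr(\zeta-2\I w)=\overline{\tr(\zeta)}$ is constant. Therefore $\tr(\zeta-2\I w)$ is constant on $N$ near $\zeta_*$.

Normalize $z_{\zeta_*}$ so that $\gamma$ acts by $u\mapsto e^{\I\alpha}u$. No side lies at $0$ or $\infty$. Multiply the positions of the sides to the left of $\tilde C$ by $s\in\C^*$. For all but finitely many $s$, we obtain a configuration along $\tilde C$ with the same holonomy. Its cross-ratios $Z_j(s)$ are rational in $s$. By \eqref{eRes}, the alternating sums of $\log Z_j(s)$ are constant near $s=1$. So these logarithms define a curve in $N$ through $\zeta_*$. It follows that the squared trace for the cross-ratios $Z_j(s)e^{-2\I w_j}$, which is a rational function of $s$, is constant.

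The holonomy for these cross-ratios is the rotation $u\mapsto e^{\I\alpha}u$ composed with the rotations by $-2w_j$ about the $r$ geodesics dual to $e_1,\dots,e_r$. Each of these geodesics runs from a side on the right to a side on the left. Rescale by $s^{-1/2}$. The oriented geodesics then converge to $(0,\infty)$ as $s\to\infty$, and to $(\infty,0)$ as $s\to0$. So the two limits are rotations by $-\alpha$ and $3\alpha$. Thus $\cos\alpha=\cos3\alpha$, which contradicts the irrationality of $\alpha/\pi$.
\end{proof}

\subsection{Cycles turning one way}
Suppose now that all turns are equal, say to $1$. Then one side borders all of $\tilde C$, and we put it at $\infty$. Let $d_j$ be the other side bordering $e_j$, for $j\in\Z$. Put $z_j=z(d_j)$ and $\eta_j=z_j-z_{j-1}$. Then $\eta_{j+1}=Z_j\eta_j$. For $\zeta=x+\I w$, the element $\gamma$ acts by an affine map with multiplier
$$\lambda=\exp(x_1+\dots+x_r+\I\alpha)\ne1.$$
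We put its finite fixed point at $0$. Then $(\lambda-1)z_0=\eta_1+\dots+\eta_r$, so
\begin{equation}\label{eRatio}
\frac{z_1}{z_0}=\frac{\lambda\eta_1+\eta_2+\dots+\eta_r}{\eta_1+\eta_2+\dots+\eta_r}.
\end{equation}
If $\alpha\in\pi\Q$, then $\gamma$ acts with finite order for $x=0$, and there is a collision. So we assume that $\alpha\notin\pi\Q$.

\begin{lemma}\label{Spiral}
Let $v\in\Sh$ satisfy $v_1+\dots+v_r=0$, and let $d$ be a side with $\gamma d\ne d$. Suppose that, for $x=tv$, the ratio $z(d)/z_0$ tends to $1$ and to $e^{\I\alpha}$ at the two ends of the line $t\in\R$. Then $P$ has a collision.
\end{lemma}

\begin{proof}
Suppose not. Then $z(d)/z_0$ has a continuous logarithm $\Phi(t,s)$ on the plane $x=tv+sw$, on which $\lambda=e^{(s+\I)\alpha}$. The function $\Im\Phi(t,0)$ is not constant. So there are $t_1,t_2$, a number $\ep>0$ and an open interval $J$ such that
$$\Im\Phi(t_1,s)<J<\Im\Phi(t_2,s)\qquad(|s|\le\ep).$$
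Since $\alpha/\pi$ is irrational, there are integers $k,m$ with $k\alpha+2\pi m\in J$ and $k$ arbitrarily large. Consider $\Phi-k(s+\I)\alpha-2\pi\I m$ on the rectangle with sides $t=t_1$, $t=t_2$ and $s=\pm\ep$. Its imaginary part has opposite signs on the first two sides. For large $k$, its real part has opposite signs on the other two. By the Poincar\'e--Miranda theorem it has a zero. There $z(d)=\lambda^kz_0=z(\gamma^kd_0)$, and $\gamma^kd_0\neq d$ for large $k$. This is a collision.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cycle}]
Suppose first that $W$ is not a rigid crown. By Lemma \ref{Both} and the discussion above, we may assume that $C$ turns one way and that $\alpha\notin\pi\Q$. We find a vector $v$ for Lemma \ref{Spiral}.

\emph{Case $r\ge3$.} The relations for $C$ are combinations of $\sum x_j$ and, if $r$ is even, $\sum(-1)^jx_j$. Let $a_1=1$, $a_3=-1$, and $a_j=0$ for the other $j$ modulo $r$. Then $v_j=a_{j+1}-a_j$ satisfies the relations, so it extends to an element of $\Sh$. For $x=tv$, the lengths $|\eta_j|$ are proportional to $e^{ta_j}$. By \eqref{eRatio}, $z_1/z_0$ tends to $e^{\I\alpha}$ as $t\to\infty$, and to $1$ as $t\to-\infty$.

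\emph{Case $r=2$.} If there is no relation for $C$, then the same argument works with $a_1=1$ and $a_2=-1$. Suppose that there is a relation, coming from a component $U$. As $F$ has more than two singular points, $C$ is separating. By the Euler--Poincar\'e formula, $U$ is a one-holed torus containing the two prongs that leave $C$. If these were infinite rays, then $W$ would be a rigid crown. So they form a saddle connection $e_3$, which is an essential arc in $U$. Then $e_1\cup e_3$ is a nonseparating cycle with two edges, and so has no relation. We use it in place of $C$.

\emph{Case $r=1$.} The third prong at the vertex of $C$ is not a ray, since $W$ is not a crown with one spike. So it is a saddle connection $e'$. Again $F$ has singular points outside $C\cup e'$, so a relation for $C\cup e'$ comes from one side of $C$ only. It would be $x_1=0$ or $x_1+2x_{e'}=0$. The vector $w\in\Sh$ violates both, because $w_1=\alpha>0$ and $w_{e'}\geq0$. Hence there is no relation, and some $v\in\Sh$ has $v_1=0$ and $v_{e'}=1$. Let $d$ be the side at the far end of the lift of $e'$ between $d_0$ and $d_1$. At the two ends of the line $x=tv$, its position tends to $z_0$ and to $z_1=e^{\I\alpha}z_0$.

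Finally, let $W$ be a rigid crown. Its only cycle $C$ is homotopic to $c$ and turns one way, so there is a collision if $\alpha\in\pi\Q$. Assume that $\alpha\notin\pi\Q$.

If $W$ has one spike, then $r=1$. If it has two, then its graph has two vertices. The complement of this graph has a component which is a one-holed torus without singular points. On this torus $F$ is orientable, as is every irrational lamination in a one-holed torus. So there is a relation, and the computation in the case $r=1$ rules out that case. Hence $r=2$, and the relation is $x_1=x_2$. In particular $w_1=w_2$.

In both cases, all $Z_j$ equal one number $Z$, and the $d_j$ are all the sides other than the one at $\infty$. We have $z_j=Z^jz_0$ with $z_0\neq0$. As $Z^r=\lambda$ has argument $\alpha$, the number $Z$ is not a root of unity. So there is no collision.
\end{proof}

\section{The boundary map of the bending map}\label{sEnd}

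\begin{proof}[Proof of Theorem \ref{B}]
If $L=0$, then $(*)$ says that $V$ is filling, and the assertion is trivial. Let $L\neq0$. If every component of $L$ crosses $V$, combine Theorems \ref{Criterion}, \ref{Polygon} and \ref{Cycle}.

Suppose that a component $L_1$ does not cross $V$. If $L_1$ is a closed leaf, let $c=L_1$. If it fills a proper subsurface, let $c$ be a boundary loop of that subsurface. In both cases $i(V,c)=i(L,c)=0$, contrary to $(*)$. So $L_1$ is filling, and $|L|=|V|$. Then there are no bands, all regions are admissible polygons, and $b_L$ extends to $[V]$ by Lemma \ref{Same}. The limit is identified by Lemma \ref{Only}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(1) For maximal $V$, apply Theorem \ref{B}. Suppose that $V$ is not maximal, and take a maximal measured lamination $L$. Then $L$ crosses $V$, and $\mu=|L|$. The foliation $F$ has a saddle connection $e$, and $w_e>0$. Rescale $L$ so that $w_e=\pi$. Then $x=0$ gives a collision, and Theorem \ref{Criterion} applies.

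(2) If $L$ consists of closed leaves with weights in $2\pi\Z$, then $b_L$ is the inclusion. If $L$ has a $\pi$-leaf, then by Theorem \ref{BabaA} some sequence converging to a point $[V]$ has bounded image. By Lemma \ref{Only}, $b_L$ does not extend to that point.

In the remaining cases, there is a loop $c$ with $i(L,c)\notin2\pi\Z$. Indeed, if a closed leaf has weight outside $\pi\Z$, take a loop crossing it once or twice and missing the other closed leaves, and make $i(L_0,c)$ small by Lemma \ref{Small}. Otherwise all closed leaves have weights in $2\pi\Z$ and $L_0\ne0$. Then Lemma \ref{Small}, applied to a filling set of loops, gives $c$ with $0<i(L_0,c)<\pi$.

Let $V$ be a union of irrational laminations, one filling each component of $S\setminus c$. Then $c$ is the only loop disjoint from $V$, so $(*)$ holds. The region containing $c$ is neither a polygon nor a crown. By Theorem \ref{B}, $b_L$ does not extend to $[V]$.

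(3) For each loop $c$, the set of $L$ with $i(L,c)\in2\pi\Z$ has Thurston measure zero. Outside the union of these sets, $(*)$ holds for all $V$. No complementary region of a multiloop is a polygon or a crown.
\end{proof}

When $(*)$ fails, admissibility of all regions is still sufficient for the extension, provided that every component of $L$ crosses $V$ (Theorems \ref{Criterion} and \ref{Polygon}). The constructions of \S\ref{sCycle}, however, need a cycle with a nontrivial rotation angle.

\begin{question}\label{Que}
Is there a condition on the bands of $L$, as explicit as that of Theorem \ref{B}, which decides whether $b_L$ extends to $[V]$ when $i(L,c)\in2\pi\Z$ for some loop $c$ with $i(V,c)=0$?
\end{question}

\begin{thebibliography}{OSWW}

\bibitem[Ba]{Ba} S. Baba, \emph{Bending Teichm\"uller spaces and character varieties}, arXiv:2203.15394.

\bibitem[Be]{Be} M. Bestvina, \emph{Degenerations of the hyperbolic space}, Duke Math. J. 56 (1988).

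\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bo88]{Bo88} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988).

\bibitem[Bo96]{Bo96} F. Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. (6) 5 (1996).

\bibitem[CF]{CF} A. Calderon and J. Farre, \emph{Shear-shape cocycles for measured laminations and ergodic theory of the earthquake flow}, Geom. Topol. 28 (2024).

\bibitem[CEG]{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem[DDW]{DDW} G. Daskalopoulos, S. Dostoglou and R. Wentworth, \emph{On the Morgan--Shalen compactification of the $\mathrm{SL}(2,\C)$ character varieties of surface groups}, Duke Math. J. 101 (2000).

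\bibitem[Du]{Du} D. Dumas, \emph{Holonomy limits of complex projective structures}, Adv. Math. 315 (2017).

\bibitem[EM]{EM} D. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[Ka]{Ka} M. Kapovich, \emph{Hyperbolic manifolds and discrete groups}, Birkh\"auser, 2001.

\bibitem[Le]{Le} G. Levitt, \emph{Foliations and laminations on hyperbolic surfaces}, Topology 22 (1983).

\bibitem[MZ]{MZ} H. Masur and A. Zorich, \emph{Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials}, Geom. Funct. Anal. 18 (2008).

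\bibitem[MS]{MS} J. Morgan and P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. 120 (1984).

\bibitem[OSWW]{OSWW} A. Ott, J. Swoboda, R. Wentworth and M. Wolf, \emph{Higgs bundles, harmonic maps, and pleated surfaces}, arXiv:2004.06071.

\bibitem[Pa]{Pa} A. Papadopoulos, \emph{On Thurston's boundary of Teichm\"uller space and the extension of earthquakes}, Topology Appl. 41 (1991).

\bibitem[PT]{PT} A. Papadopoulos and G. Th\'eret, \emph{On Teichm\"uller's metric and Thurston's asymmetric metric on Teichm\"uller space}, Handbook of Teichm\"uller theory I, Eur. Math. Soc., 2007.

\bibitem[Pau]{Pau} F. Paulin, \emph{Topologie de Gromov \'equivariante, structures hyperboliques et arbres r\'eels}, Invent. Math. 94 (1988).

\bibitem[Ri]{Ri} I. Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. 139 (1994).

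\bibitem[Th78]{Th78} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1978--1981.

\bibitem[Th86]{Th86} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, 1986, arXiv:math/9801039.

\end{thebibliography}

\end{document}
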